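\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}

\title{Arakelov-Parshin rigidity of irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

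\begin{document}

\begin{abstract}
A family of canonically polarized manifolds of dimension at least two can be non-isotrivial without being rigid. We show that this cannot happen if the cup product form on the first cohomology of a fiber is indecomposable. Hence Shafarevich finiteness over function fields holds for all such manifolds. In dimension one this is the theorem of Arakelov and Parshin.

The same method proves Viehweg's rigidity conjecture for $n$-folds whose Albanese image has Kodaira dimension at least $n-1$, in particular for surfaces of irregularity at least three. It reduces the general conjecture to fibers with surjective Albanese map. It also yields stably rigid families whose iterated Kodaira-Spencer map is zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a fixed complex curve there are only finitely many non-isotrivial smooth families of curves of a given genus $g\ge2$. This was conjectured by Shafarevich. Parshin \cite{Par} and Arakelov \cite{Ara} proved it by showing that such families fall into finitely many deformation classes, and that each of them is rigid.

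For the moduli stack $\fM_h$ of canonically polarized manifolds with Hilbert polynomial $h$, the first half of this argument is due to Kov\'acs and Lieblich. Call $\nu:U\to\fM_h$, or the corresponding family, \emph{rigid} if all members of every deformation $U\times T\to\fM_h$ of $\nu$ over a smooth irreducible curve $T$ are isomorphic to $\nu$.

\begin{thm}[{\cite[Theorem 1.6]{KL}}]\label{thm:KL}
For a fixed manifold $U$ and polynomial $h$, there are finitely many rigid maps $U\to\fM_h$.
\end{thm}

The second half fails in higher dimensions. The product of a non-isotrivial family with a constant curve can be deformed by moving the curve. Viehweg proposed a condition on the fibers that should exclude such behavior (see \cite[Section 1]{Pat}).

\begin{conj}[Viehweg's rigidity conjecture]\label{conj:V}
If $U\to\fM_h$ is a quasi-finite map from a positive dimensional manifold, and the fibers of the induced family have ample cotangent bundle, then the family is rigid.
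\end{conj}

Following Patakfalvi, call a family $X\to U$ over a curve \emph{stably rigid} if, for every quasi-finite map of smooth curves $U'\to U$, every family of canonically polarized manifolds $X'\to U'$ that is a finite cover of $X\times_UU'$ is rigid.

\begin{question}[{\cite[Section 1]{Pat}}]\label{qtn}
Which families are rigid, and which are stably rigid?
\end{question}

Injectivity of the iterated Kodaira-Spencer map is sufficient for rigidity \cite[Corollary 8.4]{VZ}, \cite[Theorem 4.14]{Kov}. Patakfalvi \cite{Pat} verified it for two-step towers of smooth curve fibrations of maximal variation, and treated towers of any height over projective bases. He left open whether it holds for every stably rigid family. Later results concern pointed families \cite{JLSZ}, families in general position in moduli spaces satisfying a Torelli theorem \cite{CHSZ,ELT}, and Calabi-Yau families with certain degenerations \cite{SYZ}.

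The work closest to ours is on smooth subvarieties of abelian varieties. For those with ample normal bundle and large codimension in a fixed abelian variety, Javanpeykar, Kr\"amer, Lehn and Maculan \cite{JKLM} prove, under a numerical condition, a big monodromy theorem whose exceptions include products and symmetric powers of curves. Kr\"amer and Maculan \cite{KM} use it to obtain finiteness over number fields.

\subsection{Results of the paper}

Our first answer to Question \ref{qtn} depends only on the cohomology ring of a fiber.

\begin{defn}
The \emph{cup form} of a projective $n$-fold $F$ is the element $\mu_F\in\wedge^{2n}H_1(F,\bQ)$ given by $(\xi_1,\dots,\xi_{2n})\mapsto\int_F\xi_1\cup\dots\cup\xi_{2n}$. It is \emph{decomposable} if $\mu_F=\mu'\wedge\mu''$ for some splitting $H_1(F,\bQ)=L'\oplus L''$ and some $\mu'\in\wedge^iL'$, $\mu''\in\wedge^jL''$ with $i,j>0$. In particular, zero is decomposable.
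\end{defn}

\begin{thm}\label{thm:cup}
A non-isotrivial family of canonically polarized manifolds over a manifold is rigid if the cup form of its fibers is indecomposable.
\end{thm}

The cup form of a curve is indecomposable exactly if the genus is at least two, while that of a product is always decomposable. Geometrically, the hypothesis says that the Albanese image $Z_F\subseteq\Alb F$ has dimension $n$, is of general type, and is not a product up to isogeny (Proposition \ref{prop:cup}). The image may be singular, the Albanese map may ramify and contract subvarieties, and the Albanese variety may vary in the family. For instance, the hypothesis holds for every surface of irregularity at least three that has no pencil over a curve of genus at least two.

Set $k(F):=\kappa(Z_F)$. By \cite[Theorem 10.9]{Ue}, this is $\dim Z_F$ minus the dimension of the stabilizer of $Z_F$. So $k(F)=0$ exactly if the Albanese map is surjective.

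\begin{thm}\label{thm:V}\
\begin{enumerate}
\item A non-isotrivial family of canonically polarized $n$-folds over a manifold is rigid if one fiber has ample cotangent bundle and has a finite \'etale cover $F'$ with $k(F')\ge n-1$. In particular, Conjecture \ref{conj:V} holds for surfaces having a finite \'etale cover of irregularity at least three.
\item In a counterexample to Conjecture \ref{conj:V} of minimal fiber dimension, every finite \'etale cover of every fiber has surjective Albanese map.
\end{enumerate}
\end{thm}

We do not settle Conjecture \ref{conj:V} in general. In particular, our method says nothing about simply connected fibers. Theorem \ref{thm:KL} turns the above results into finiteness statements.

\begin{cor}
For a fixed manifold $U$ and Hilbert polynomial $h$, there are finitely many families over $U$ as in Theorem \ref{thm:cup} or Theorem \ref{thm:V}(1).
\end{cor}

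Since ramification is allowed, we also obtain a criterion for stable rigidity.

\begin{thm}\label{thm:stable}
Let $X\to U$ be a non-isotrivial family of canonically polarized $n$-folds over a curve. Let $X\to\cA$ be a $U$-morphism to an abelian scheme such that, for very general $u$, the image $Z_u$ of $X_u$ is an $n$-fold of general type. If $X\to U$ is not stably rigid, then for very general $u$
\[
Z_u=Y'_u+Y''_u,\qquad \dim Y'_u+\dim Y''_u=n,
\]
where both summands have positive dimension and $Y'_u$ is the image of a variety independent of $u$.

In particular, $X\to U$ is stably rigid if $\cA$ acquires no isotrivial isogeny factor after a finite base change, or if $Z_u$ is smooth with ample cotangent bundle.
\end{thm}

\begin{cor}\label{cor:iks}
There are non-isotrivial, stably rigid families of surfaces whose iterated Kodaira-Spencer map is identically zero.
\end{cor}

A deformation of a family over $U$ is a smooth family over $U\times T$. The proofs start from the observation that, in such a family, critical values of abelian integrals on the fibers are sums of a function on $U$ and a function on $T$. This first reduces us to a constant Albanese image, over which some discriminant divisors move with $U$ and others with $T$. Applied to the intersections of these divisors, it then splits the Albanese image. The language of conormal varieties, and their use for finding summands of a subvariety, come from \cite{Kr,JKLM}.

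\subsection{Organization of the paper}

Section \ref{sec:basic} contains preliminaries. The additivity of critical values is proved in Section \ref{sec:add}, and its consequences are drawn in Sections \ref{sec:const} and \ref{sec:orth}. Theorems \ref{thm:cup} and \ref{thm:V} are proved in Section \ref{sec:rig}, and the statements on stable rigidity in Section \ref{sec:stable}.

\subsection{Notation}

We work over $\bC$. Varieties are irreducible and quasi-projective, and a manifold is a smooth variety. A rational one-form is \emph{of the first kind} if it is regular on a smooth projective model. On an abelian variety $A$, we write $z$ for a local logarithm with values in $\Lie A$. A subvariety $Z\subseteq A$ \emph{generates} the smallest abelian subvariety containing $Z-Z$, whose Lie algebra is spanned by the tangent spaces of $Z$. It \emph{splits} if some isogeny $A\to A_1\times A_2$ maps it onto a product $Z_1\times Z_2$ with $\dim Z_i>0$. We use freely that rational maps from manifolds to abelian varieties, and rational sections of abelian schemes over manifolds, are morphisms.

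\section{Basic concepts}\label{sec:basic}

\begin{notation}\label{not:B}
Let $U$ and $T$ be smooth curves, let $B=U\times T$, and let $f:X\to B$ be a family of canonically polarized $n$-folds. The letters $u,t$ denote points of $U,T$ as well as local coordinates. A \emph{base change} replaces $U$ and $T$ by connected finite \'etale covers. Note that every finite \'etale cover of a product of two manifolds is dominated by a product of such covers.

A family over $V\times T$ is \emph{isotrivial along $T$} if, for general $v\in V$, all its fibers over $\{v\}\times T$ are isomorphic.
\end{notation}

\begin{lem}\label{lem:isom}
Let $V$ be a manifold, and let $Y\to V\times T$ be smooth and projective with relatively ample canonical bundle. Disconnected and finite fibers are allowed. If $Y$ is isotrivial along $T$, then the $V$-schemes $Y_t$ are all isomorphic.
\end{lem}

\begin{proof}
Fix $t_0$. The scheme of isomorphisms between $Y$ and $Y_{t_0}\times T$ is finite and unramified over $V\times T$. The union $I$ of its dominating components is therefore finite \'etale. Its degree is the order of the automorphism group of a general fiber, so $I$ contains all isomorphisms over $\{v\}\times T$ for general $v$. Hence it contains the identity section over $V\times\{t_0\}$. The coverings $I_t\to V$ are all isomorphic, so they all have sections.
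\end{proof}

\begin{rem}\label{rem:reduce}
Consider a deformation over $T$ of a non-isotrivial family over a manifold. Restrict it to a curve $U$ through a prescribed point and a general point. The result is not isotrivial along $U$, because the moduli space is separated. By Lemma \ref{lem:isom}, rigidity follows once we know that all such restrictions are isotrivial along $U$ or along $T$.
\end{rem}

Let $A$ be an abelian variety of dimension $g$, and let $W=H^0(A,\Omega_A)$. For a subvariety $S\subseteq A$, let $\Lambda_S\subseteq A\times W$ be the closure of the conormal bundle of its smooth locus. It has dimension $g$.

\begin{fact}\label{fact}\
\begin{enumerate}
\item On the total space of a vector bundle, all forms of the first kind and all rational maps to abelian varieties come from the base. This applies birationally to $\Lambda_S\to S$.
\item If $S$ has finite stabilizer, then $\Lambda_S\to W$ is dominant, hence generically finite \cite{We}.
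\item If $S$ has finite stabilizer, then so does every subvariety of $S$ through a very general point.
\end{enumerate}
\end{fact}

For (3), note that $A$ has countably many abelian subvarieties $A'\ne0$, and that each set $\{s: s+A'\subseteq S\}$ is a proper closed subset of $S$.

In the situation of (2), a local sheet of $\Lambda_S$ is the graph of a map $z(\omega)$. We call $c_S(\omega)=\la\omega,z(\omega)\ra$ the \emph{critical value}. Since $\la\omega,dz\ra=0$ on $\Lambda_S$, we have $z=\nabla c_S$. The Hessian $M_S=\nabla^2c_S$ is a symmetric matrix of algebraic functions of $\omega$, with
\[
dz=M_S\,d\omega,\qquad \omega^{\mathsf T}M_S=0,\qquad \operatorname{rk}M_S=\dim S .
\]

\begin{lem}\label{lem:scalar}
Suppose that $Z$ generates $A$, has finite stabilizer and does not split. If a linear endomorphism $\beta$ of $\Lie A$ preserves the tangent spaces of $Z$ at general points, then $\beta$ is a scalar.
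\end{lem}

\begin{proof}
Suppose not. Replacing $\beta$ by a polynomial in $\beta$, we may assume that it is an idempotent other than $0$ and $1$, or that $\beta\neq0=\beta^2$. Put $M=M_Z$. Differentiating $\la\omega,\beta\,dz\ra=0$ on $\Lambda_Z$ gives $\beta M=M\beta^{\mathsf T}$.

If $\beta$ is idempotent, then $M$ is block diagonal for the eigenspace decomposition. So locally $z=z_1(\omega_1)+z_2(\omega_2)$. Since $\Lambda_Z$ is algebraic, it follows that $Z=Y_1+Y_2$ for subvarieties $Y_i$ tangent to the two eigenspaces. As $Z$ generates $A$, these eigenspaces are the Lie algebras of the abelian subvarieties $A_i$ generated by the $Y_i$. Then $A\to A/A_2\times A/A_1$ splits $Z$.

If $\beta^2=0$, choose $\theta\in W$ with $\beta M\theta\neq0$. This is possible because the tangent spaces of $Z$ span $\Lie A$. Along the line $\omega+s\beta^{\mathsf T}\theta$, the first derivative of $z$ is $\beta M\theta\ne0$. The second derivative is the gradient of $\theta^{\mathsf T}\beta M\beta^{\mathsf T}\theta=\theta^{\mathsf T}\beta^2M\theta=0$. So $z$ traces an algebraic curve with constant tangent direction, that is, a translate of an elliptic curve. This contradicts Fact \ref{fact}(3).
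\end{proof}

\begin{prop}\label{prop:cup}
The cup form of an $n$-fold $F$ is indecomposable if and only if $Z_F$ has dimension $n$, has finite stabilizer and does not split.
\end{prop}

\begin{proof}
The form $\mu=\mu_F$ is the image of $[F]$ in $H_{2n}(\Alb F,\bQ)$. It is zero if $\dim Z_F<n$, and a non-zero multiple of $[Z_F]$ otherwise. If the stabilizer is infinite, then $[Z_F]$ is divisible by a vector. If $Z_F$ splits, then $[Z_F]$ is a product. So the conditions are necessary.

Conversely, assume them, and identify $H_1(F,\mathbb R)$ with $L=\Lie\Alb F$. The complex structure $J$, acting as a derivation, kills $\mu$. For $0\ne\xi\in L^*$ and a constant K\"ahler form $\theta$ we have $\int_F\xi\wedge J\xi\wedge\theta^{n-1}\neq0$, so $\iota_\xi\mu\neq0$. For $0\neq v\in L$ we have $v\wedge\mu\neq0$. Indeed, otherwise the $n$-th power of a constant K\"ahler form on $L/\bC v$ would vanish on $Z_F$, and $v$ would be everywhere tangent to $Z_F$.

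Suppose that $\mu=\mu'\wedge\mu''$ as in the definition. Let $e_a$ be a basis of $L'$, and let $J''e_a$ be the component of $Je_a$ in $L''_{\mathbb R}$. The part of bidegree $(i-1,j+1)$ of the equation $J\mu=0$ reads
\[
\textstyle\sum_a\iota_{e_a^*}\mu'\otimes(J''e_a\wedge\mu'')=0 .
\]
By the previous paragraph the $\iota_{e_a^*}\mu'$ are independent, and then $J''e_a=0$. So $L'_{\mathbb R}$, and likewise $L''_{\mathbb R}$, is a complex subspace. They define an isogeny $\Alb F\to A_1\times A_2$. For ample classes $\theta_1,\theta_2$ on the factors, $\int_F\theta_1^a\theta_2^{n-a}$ vanishes unless $2a=i$. Hence the two projections of $Z_F$ have dimensions $i/2$ and $j/2$. These add up to $n$, so $Z_F$ splits, a contradiction.
\end{proof}

\begin{notation}[Albanese factors]\label{not:factors}
In the situation of Notation \ref{not:B}, the Albanese torsor has finite order. So there is a $B$-morphism from $X$ to the Albanese scheme which is fiberwise a multiple of the Albanese map. Take the image of a very general fiber $F$. Divide it by its connected stabilizer, split it as long as possible, and divide each factor by its finite stabilizer. This gives a surjection
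\[
\Alb F\longrightarrow A_1\times\dots\times A_r
\]
mapping $Z_F$ onto $Z_1\times\dots\times Z_r$, with $\sum\dim Z_i=k(F)$. Each $Z_i$ has positive dimension and trivial stabilizer, generates $A_i$, and does not split.

After a base change these data extend to abelian schemes $\cA_i$ over $B$ and to $B$-morphisms $p_i:X\to\cA_i$. We call the images $\cZ_i=p_i(X)$ the \emph{Albanese factors}. We allow ourselves to translate $p_i$ by a section of $\cA_i$.
\end{notation}

For any $B$-morphism $p$ from $X$ to an abelian scheme, $\dim p(X_b)$ is independent of $b$, since it is the largest $d$ with $p_b^*\theta^d\ne0$ for a polarization $\theta$. Moreover $p(X)$ is irreducible and closed, so invariance under an abelian subscheme passes from its very general fiber to all fibers. It follows that $k(X_b)\le k(F)$ for every $b$, and that every $X_b$ surjects onto $\prod_iZ_{i,b}$.

\begin{lem}\label{lem:forms}
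Let $Z\subseteq A$ be the very general fiber of an Albanese factor, and let $F\dashrightarrow V\dashrightarrow Z$ be a factorization of $F\to Z$ into dominant maps with $\dim V=\dim Z$.
\begin{enumerate}
\item Every form of the first kind on $V$ comes from $A$.
\item A $\Lie A$-valued form of the first kind on $V$ which takes values in the tangent spaces of $Z$ is a constant multiple of $dz$.
\end{enumerate}
\end{lem}

\begin{proof}
The pullback of such a form to $F$ comes from $\Alb F$, and it vanishes on every component $Y$ of a general fiber of $F\to Z$. The image of $Y$ in $\Alb F$ is a component of a general fiber of $Z_F\to Z$. It is invariant under the connected stabilizer of $Z_F$ and surjects onto the product of the other factors. So it generates the connected kernel of $\Alb F\to A$, which proves (1). Then (2) follows from Lemma \ref{lem:scalar}.
\end{proof}

\section{Positivity of the Hodge bundle and critical values}\label{sec:add}

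In the situation of Notation \ref{not:B}, let $p:X\to\cA$ be a $B$-morphism to an abelian scheme of relative dimension $g$. From now on $W\to B$ is its Hodge bundle.

\begin{defn}
A subvariety $S\subseteq\cA$ dominating $B$ is \emph{characteristic} if the following holds for very general $b$. The components of $S_b$ have finite stabilizer, and for every general point $(s,\omega)$ of their conormal varieties, $p_b^*\omega$ vanishes at some point of $X_b$ over $s$.
\end{defn}

The relative conormal variety $\Lambda_S$ is then generically finite over $W$. After choosing a local frame of $W$, a sheet of $\Lambda_S$ and a logarithm, we obtain a holomorphic function $c_S(u,t,\omega)$ on an open subset of $B\times\bC^g$.

\begin{prop}\label{prop:add}
Every point of $B$ has a bidisc neighborhood $D$ with a holomorphic frame of $W$ in which
\[
\partial_u\partial_t\,c_S=0
\]
for every characteristic $S$ and every branch of $c_S$. The frame can be chosen compatibly with a product decomposition of $\cA$. It can be chosen independent of $t$ if $\cA$ is pulled back from $U$, and constant if $\cA$ is constant.
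\end{prop}

\begin{proof}
\emph{Step 1: the frame.} Let $\bH\supset W$ be the complex variation of Hodge structure on the first cohomology of the fibers of $\cA$. By \cite[Proposition 1.13]{De}, it is a sum of irreducible variations, and an irreducible local system carries at most one polarizable variation up to shift. An irreducible summand has the form $\mathbb V_1\boxtimes\mathbb V_2$ as a local system. Each $\mathbb V_i$ is a summand of a restriction of $\bH$, so it carries a variation, and by uniqueness the decomposition is one of variations. Since $\bH$ has only two Hodge types, one of the $\mathbb V_i$ has a single type, that is, it is unitary.

Let $\bH''$ be the sum of the summands with unitary $\mathbb V_1$, and $\bH'$ the sum of the others. Both are stable under complex conjugation. Write $W=W'\oplus W''$, $\omega=(\omega',\omega'')$ and $z=(z',z'')$ accordingly. Locally, $W'$ has frames whose period matrix $\Pi'$ depends only on $u$, and $W''$ has frames whose period matrix $\Pi''$ depends only on $t$. We use only such frames. Since $\bH''=W''\oplus\overline{W''}$, we have
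\[
\partial_t\Pi''=P\,\Pi''+Q\,\overline{\Pi''}
\]
for real analytic matrices $P=P(t,\bar t)$ and $Q=Q(t,\bar t)$. Replacing $\Pi''$ by $G(t)\Pi''$ replaces $P$ by $(\partial_tG+GP)G^{-1}$. Solving a linear differential equation, we can therefore arrange
\begin{equation}\label{eq:gauge}
P(t,\bar t_0)=0,
\end{equation}
where $t_0$ is the $T$-coordinate of the center of $D$. We take $D$ so small that $P(t,\bar s)$ is defined for all $t,s$ in its second factor. These are our frames, and they can be chosen with the additional properties stated.

\emph{Step 2: a global function.} Write $z=\Pi\xi$, where $\Pi$ is the full period matrix and $\xi\in\mathbb R^{2g}$ are the Betti coordinates. Suppose that $p_b^*\omega$ vanishes at $x\in X_b$. Choose a lift $v\in T_xX$ of $\partial_t$, and put
\begin{equation}\label{eq:Phi}
\Phi(x,\omega)=\la\omega,\Pi\,d\xi(v)\ra=\la\omega,v(z)\ra-\la\omega'',Pz''+Q\overline{z''}\ra .
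\end{equation}
This does not depend on $v$, and the first expression shows that it depends neither on the frame nor on the logarithm.

Near a general point of $\Lambda_S$ we can choose such a zero $x=x(u,t,\omega)$ holomorphically. Taking $v=\partial_tx$, we get
\begin{equation}\label{eq:Phi2}
\Phi=\partial_tc_S-\la\omega'',Pz''+Q\overline{z''}\ra .
\end{equation}

\emph{Step 3: boundedness.} Let $\overline U$ be the smooth completion of $U$. For the rest of the proof we may make a base change and shrink $T$. So assume that $\cA$ extends to a semi-abelian scheme over $\overline U\times T$. Its Hodge bundle $\widehat W=\widehat W'\oplus\widehat W''$ is the canonical extension of $W$ \cite[Chapter VI]{FC}. The local monodromy of $\bH''$ at the punctures of $U$ is unipotent and unitary, hence trivial. We claim that $|\Phi|\le C|\omega|$ locally over $\overline U\times T$, for any smooth norm on $\widehat W$.

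Over $B$ this holds because $f$ is smooth and proper. Extend $X$ to a manifold $\overline X$, proper over $\overline U\times T$, with simple normal crossing boundary. After shrinking $T$, all strata are smooth over $T$. Then $\partial_t$ lifts locally to a holomorphic vector field $v$ on $\overline X$. Use frames of $\widehat W'$ and $\widehat W''$ with periods as in Step 1.

At the generic point of a boundary component, the pullback of the semi-abelian scheme is the identity component of the N\'eron model \cite[Section 7.4]{BLR}. So a multiple $Np$ extends to it. Hence, near a general point of that component,
\[
Nz=(\text{a holomorphic function})+\Pi\gamma
\]
for a lattice vector $\gamma$. Both $\Pi''\gamma$ and $v(\Pi\gamma)=(0,\partial_t\Pi''\gamma)$ are holomorphic functions of $t$ alone. So $z''$ and $v(z)$ have no monodromy around the boundary and extend across its general points. By Hartogs' theorem they are holomorphic in a polydisc around any boundary point. The claim follows from \eqref{eq:Phi}.

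\emph{Step 4: the maximum principle.} Fix a very general $t$, and restrict everything to $\overline U\times\{t\}$. By Fujita's decomposition \cite{CD}, $\widehat W$ is the sum of an ample bundle and a bundle spanned by a unitary local subsystem. The latter lies in $\widehat W''$, so $\widehat W'$ is ample or zero.

Every plurisubharmonic function on the total space of $\widehat W'$ is constant. Indeed, an ample bundle on a curve has a Griffiths positive metric \cite{Um}. Through every boundary point of a tube $\{|\omega'|\le r\}$ there is then a holomorphic disc that otherwise lies in the open tube. So the maximum over the closed tube is attained in the interior.

Let $\Sigma$ be the sum of $|\Phi|^2$ over the sheets of $\Lambda_S$. It is defined on a Zariski open subset of $\widehat W$, and it is locally bounded on $\widehat W$ by Step 3. The bundle $\widehat W''$ is unitary flat. For a fixed flat $\omega''$, equation \eqref{eq:Phi2} shows that $\Phi=\Phi_1+\overline{\Phi_2}$ with $\Phi_1,\Phi_2$ holomorphic in $(u,\omega')$. In these variables
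\[
i\partial\bar\partial|\Phi|^2=i\,d\Phi_1\wedge\overline{d\Phi_1}+i\,d\Phi_2\wedge\overline{d\Phi_2}\ge0 .
\]
Being locally bounded, $\Sigma(\cdot,\omega'')$ extends to a plurisubharmonic function for almost every $\omega''$. So
\[
\int_{|\omega''|\le1}\Sigma(u,\omega',\omega'')\,d\omega''
\]
agrees almost everywhere with a plurisubharmonic function on $\widehat W'$, and is constant. Therefore $d\Phi_1=0$ on every sheet. In particular,
\[
\partial_u\partial_tc_S=\la\omega'',P(t,\bar t)\,\partial_uz''\ra .
\]
By continuity this holds for all $t$. All terms except $P$ are holomorphic, so the identity persists when $\bar t$ is replaced by an independent variable $\bar s$. Taking $s=t_0$ and using \eqref{eq:gauge} concludes the proof.
\end{proof}

\section{Constant Albanese factors}\label{sec:const}

An Albanese factor $\cZ\subseteq\cA$ is \emph{constant along $T$} if, after a base change and a translation, the pair $(\cA,\cZ)$ is pulled back from $U$. Constancy along $U$ is defined symmetrically. If both hold, then after a base change and a translation $\cZ=Z\times B\subseteq A\times B$.

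Fix $D$ and a frame as in Proposition \ref{prop:add}, and a general base point $(u_0,t_0,\omega_0)\in D\times\bC^g$. Call a germ $K(b,\omega)$ of a $g\times g$ matrix at this point \emph{abelian} if
\begin{itemize}
\item it continues analytically, with finitely many branches, to the complement of a hypersurface in $D\times\bC^g$, and
\item for very general $b$, it is algebraic in $\omega$, the entries of $K\,d\omega$ are forms of the first kind on a finite cover of $\bC^g$, and $\omega^{\mathsf T}K=0$.
\end{itemize}
Abelian germs are preserved by linear combinations and by continuation along loops. If $S$ is characteristic, then $M_S$ is abelian, and so are the germs obtained from it by freezing $u=u_0$ or $t=t_0$.

Only finitely many germs occur in each argument, and we consider loops in the complement of a hypersurface that works for all of them. Let $\Gamma_S$ be the group of loops preserving the chosen sheet of $\Lambda_S$. If $\Gamma_S$ fixes an abelian germ $K$, then $K\,d\omega$ descends to the corresponding component of $\Lambda_{S_b}$. By Fact \ref{fact}(1), it then comes from a component of $S_b$.

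Every Albanese factor is characteristic, and so is every fiber product of Albanese factors.

\begin{lem}\label{lem:const}
Let $\cZ$ be an Albanese factor. If $\Gamma_\cZ$ fixes a non-zero abelian germ $K$ independent of $t$, then $\cZ$ is constant along $T$. The same holds with $u$ and $U$ in place of $t$ and $T$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:forms}(2), $K=\lambda(b)M_\cZ$ with $\lambda(b)\neq0$ for very general $b$ near the base point. Two sheets of $\Lambda_{Z_b}$ with the same Hessian differ by a translation preserving $Z_b$, so they are equal. Hence the function field of $\Lambda_{Z_b}$ is generated over $\bC(\omega)$ by the entries of $K$.

So for very general $u$ near $u_0$, and for uncountably many $t$, the variety $\Lambda_{Z_{u,t}}$ is birational to one projective manifold $L_u$. By Lemma \ref{lem:forms}(1), the map $\Alb L_u\to A_{u,t}$ is an isogeny. An isogeny class contains countably many polarized abelian varieties, so $\cA$ is isotrivial along $T$. After a base change providing a level structure, $\cA$ is pulled back from $U$.

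There are countably many homomorphisms $\Alb L_u\to A_u$. So uncountably many of the $Z_{u,t}$, and hence all general ones, are translates of each other. Thus, for a general $t_1$, we have $Z_{u,t}=Z_{u,t_1}+s(u,t)$ over a dense open subset of $B$. The point $s(u,t)$ is unique, because the stabilizer is trivial. So $s$ is a section of $\cA$, and we translate by $-s$.
\end{proof}

\begin{prop}\label{prop:factor}
Every Albanese factor is constant along $U$ or along $T$.
\end{prop}

\begin{proof}
Let $M=M_\cZ$. By Proposition \ref{prop:add},
\[
M(u,t)=\bigl(M(u,t_0)-M(u_0,t_0)\bigr)+M(u_0,t).
\]
Average this identity over $\Gamma_\cZ$, which acts on the branches through a finite group. We get $M=K_1+K_2$ with invariant abelian germs, where $K_1$ is independent of $t$ and $K_2$ of $u$. One of them is non-zero, so Lemma \ref{lem:const} applies.
\end{proof}

\begin{defn}
Let $\cZ$ be a fiber product of Albanese factors, with the induced map $p:X\to\cZ$. A \emph{discriminant divisor} is a prime divisor $\Delta\subset\cZ$ whose general point lies in the smooth locus of $\cZ\to B$ and is a critical value of $p$. If $\cZ=\cZ_U\times T$ is pulled back from $U$, then $\Delta$ \emph{moves with $t$} if it dominates $\cZ_U$.
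\end{defn}

Since each $p_b$ is generically smooth, $\Delta$ dominates $B$. At a general point of a component of the critical locus dominating $\Delta$, the image of $dp_b$ contains the tangent space of $\Delta_b$, and so equals it. Together with Fact \ref{fact}(3), this shows that a discriminant divisor which moves with $t$ is characteristic.

\begin{prop}\label{prop:div}
Let $\cZ$ be a fiber product of Albanese factors, all pulled back from $U$. Let $\Delta$ be a discriminant divisor that moves with $t$.
\begin{enumerate}
\item One of the factors is constant along $U$.
\item If $\cZ=Z\times B\subseteq A\times B$, then $\Delta$ is pulled back from $Z\times T$.
\end{enumerate}
\end{prop}

\begin{proof}
Use a frame as in Proposition \ref{prop:add} that is compatible with the factors and independent of $t$. First we find branches with
\begin{equation}\label{eq:env}
\partial_uc_\Delta=\partial_uc_\cZ .
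\end{equation}
At a general point, $\Delta$ is \'etale over $\cZ_U$ and smooth over $B$. Over such points $\Lambda_\Delta$ is smooth, and it locally contains $\Lambda_{\cZ_U}$ as a hypersurface. On $\Lambda_\Delta$ we have $\la\omega,dz\ra=\psi\,du+\phi\,dt$ for holomorphic functions $\psi$ and $\phi$. On the hypersurface this form equals $\partial_uc_\cZ\,du$, while $du$ and $dt$ remain independent. So $\psi=\partial_uc_\cZ$ there.

On a dense open subset of $\Lambda_\Delta$ we have $\psi=\partial_uc_\Delta$. By Proposition \ref{prop:add}, $\psi$ is therefore locally constant on the fibers of the map $(u,\omega)$. These fibers are transversal to the hypersurface at its general points. This proves \eqref{eq:env}.

In case (2) the frame is constant and $\partial_uc_\cZ=0$. So $z=\nabla c_\Delta$ is independent of $u$, and $\Delta$ is pulled back from $Z\times T$.

For (1), note that $\Gamma_\Delta$ cannot fix $M_\cZ$. Otherwise $M_\cZ\,d\omega$ would come from $\Delta_b$, although its rank is $\dim Z_b$. So $\gamma M_\cZ\ne M_\cZ$ for some $\gamma\in\Gamma_\Delta$. The difference
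\[
\gamma M_\cZ-M_\cZ=(M_\Delta-M_\cZ)-\gamma(M_\Delta-M_\cZ)
\]
is independent of $u$ by \eqref{eq:env}. The matrix $M_\cZ$ is block diagonal with blocks $M_{\cZ_i}$. Choose a block $M$ moved by $\gamma$, and let $\mathcal E$ be the set of those branches of $M$ that differ from $M$ by a germ independent of $u$.

A loop taking $M$ into $\mathcal E$ preserves $\mathcal E$, and so fixes the average $\overline M$ of $\mathcal E$. Hence $K=M-\overline M$ is fixed by $\Gamma_{\cZ_i}$ and moved by $\gamma$. In particular $K\neq0$. Since $K$ is abelian and independent of $u$, Lemma \ref{lem:const} applies.
\end{proof}

\section{Orthogonal functions}\label{sec:orth}

Here we prepare the treatment of a factor that is constant in both directions. Let $Z\subseteq A$ and $V$ be as in Lemma \ref{lem:forms}, let $W=H^0(A,\Omega_A)$, and let $V'\to V$ be a finite Galois cover. We shrink $V$ freely. So $V'\to A$ is unramified, and the rational functions under consideration are regular.

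For non-constant functions $\sigma,\tau$ on $V'$, set
\[
E(\sigma,\tau)=\{(x,\omega,\psi,\phi)\in V'\times W\times\bC^2:\ \omega|_x=\psi\,d\sigma+\phi\,d\tau\}.
\]
This is a vector bundle over $V'$ whose total space has dimension $g+2$.

\begin{defn}
The functions $\sigma$ and $\tau$ are \emph{orthogonal} if $d\psi\wedge d\sigma=0$ on the general fibers of $E(\sigma,\tau)\to W$.
\end{defn}

By Fact \ref{fact}(2), $(\omega,\psi,\phi)$ are local coordinates near a general point of $\{\psi=\phi=0\}$. The function $e=\la\omega,z\ra-\psi\sigma-\phi\tau$ satisfies
\[
de=\la d\omega,z\ra-\sigma\,d\psi-\tau\,d\phi .
\]
So orthogonality means $\partial_\psi\partial_\phi e=0$. In particular it is a symmetric relation, and it implies that locally
\begin{equation}\label{eq:sep}
z=z_1(\omega,\psi)+z_2(\omega,\phi),\qquad\sigma=\sigma(\omega,\psi).
\end{equation}
The point of the next lemma is that orthogonality is a linear condition on $d\tau$.

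\begin{lem}\label{lem:linear}
For every non-constant $\sigma$ there is an endomorphism $\alpha_\sigma$ of the tangent bundle of $V'$ such that
\begin{enumerate}
\item $dz\circ\alpha_\sigma$ is of the first kind, and it comes from $V$ if $\sigma$ does,
\item $d\sigma\circ\alpha_\sigma=d\sigma$, and
\item a non-constant $\tau$ is orthogonal to $\sigma$ if and only if $d\tau\circ\alpha_\sigma=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E(\sigma)$ be the subbundle $\{\phi=0\}$, which does not involve $\tau$. By Fact \ref{fact}(2),(3), applied to the level sets of $\sigma$, the map $(\omega,\sigma):E(\sigma)\to W\times\bC$ is dominant and generically finite.

For a general $y\in E(\sigma)$, take the component through $y$ of the fiber of $\omega$. Let $C_y\subset A\times\mathbb P^1$ be the closure of its image under $(z,\sigma)$. This is a curve of some degree $N\ge1$ over $\mathbb P^1$. Fix a general $\sigma_0\in\bC$, and let $m(y)\in A$ be the sum of the $N$ points of $C_y$ over $\sigma_0$. By Fact \ref{fact}(1), the rational map
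\[
a=Nz-m:E(\sigma)\dashrightarrow A
\]
comes from $V'$. If $\sigma$ comes from $V$, then $a$ is Galois invariant and comes from $V$ too. For general $y$, the $N$ points are critical points of $\omega$ on the fixed variety $\{\sigma=\sigma_0\}$. So $\la\omega,dm\ra=0$, and
\begin{equation}\label{eq:a}
\la\omega,da\ra=N\psi\,d\sigma
\end{equation}
on $E(\sigma)$. Taking $\psi=0$ shows that $da=N\,dz\circ\alpha_\sigma$ for an endomorphism $\alpha_\sigma$. Then (1) and (2) hold. Moreover, $d\tau\circ\alpha_\sigma=0$ if and only if \eqref{eq:a} holds on all of $E(\sigma,\tau)$.

If it holds there, then differentiating along the fibers of $\omega$ gives $d\psi\wedge d\sigma=0$.

Conversely, let $\tau$ be orthogonal to $\sigma$. Repeat the construction of $a$ with the fibers of $(\omega,\phi):E(\sigma,\tau)\to W\times\bC$, obtaining $a':E(\sigma,\tau)\dashrightarrow A$. By \eqref{eq:sep}, the pointed curves attached to $(\omega,\psi,\phi)$ and to $(\omega,\psi,0)$ differ by a translation of $A$. Hence
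\[
a'(\omega,\psi,\phi)=a(\omega,\psi,0).
\]
The map $a'$ is also a morphism coming from $V'$, and restricting to $\phi=0$ shows that $a'=a$. So the pullback of $a$ to $E(\sigma,\tau)$ is independent of the coordinate $\phi$. The same is true of $\sigma$. Therefore \eqref{eq:a} extends from $\{\phi=0\}$ to $E(\sigma,\tau)$.
\end{proof}

\begin{prop}\label{prop:orth}
A non-constant function $\sigma$ on $V'$ cannot be orthogonal to all Galois translates $\tau_1,\dots,\tau_m$ of a non-constant function.
\end{prop}

\begin{proof}
Suppose it is. Some elementary symmetric function $\tau$ of the $\tau_j$ is non-constant. Its differential is a combination of the $d\tau_j$, so $\tau$ is orthogonal to $\sigma$ by Lemma \ref{lem:linear}(3). By symmetry,
\[
d\sigma\circ\alpha_\tau=0,\qquad d\tau\circ\alpha_\tau=d\tau .
\]
However, $\tau$ comes from $V$. So $\alpha_\tau$ is a scalar by Lemma \ref{lem:linear}(1) and Lemma \ref{lem:forms}(2), a contradiction.
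\end{proof}

\section{Rigidity}\label{sec:rig}

Theorems \ref{thm:cup} and \ref{thm:V} both follow from the next statement. The lemmas used in this section are proved at its end.

\begin{thm}\label{thm:main}
In the situation of Notation \ref{not:B}, let $p:X\to\cZ$ be the map onto an Albanese factor. Assume one of the following.
\begin{enumerate}
\item[(a)] The map $p$ is generically finite.
\item[(b)] The general fiber of $f$ has ample cotangent bundle, and the fibers of $p$ have positive dimension. Furthermore, every family over a product of two curves that has a component of a very general fiber of $p$ among its members is isotrivial along one of the curves.
\end{enumerate}
Then $f$ is isotrivial along $U$ or along $T$.
\end{thm}

\begin{proof}
Suppose that $f$ is isotrivial along neither.

\emph{Step 1: the factor is constant.} By Proposition \ref{prop:factor} and symmetry, we may assume that $\cZ$ is pulled back from $U$. By Lemma \ref{lem:nomove}, some discriminant divisor moves with $t$. By Proposition \ref{prop:div}(1), we may then assume that $\cZ=Z\times B\subseteq A\times B$.

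Now apply Lemma \ref{lem:nomove} and Proposition \ref{prop:div}(2) in both directions. We find that every discriminant divisor is pulled back from $Z\times U$ or from $Z\times T$, that one of them moves with $u$, and that one moves with $t$.

Let $V$ be a model of the algebraic closure of $\bC(Z)$ in $\bC(X)$. We choose it finite \'etale over a small open subset of $Z$, whose preimage $X^0\subseteq X$ then maps smoothly to $V$. Call this map $\pi$. A general fiber of $f$ dominates $V$, so Section \ref{sec:orth} applies to $V$.

For general $y\in V$, the fiber $X_y=\pi^{-1}(y)$ is a manifold. The map $X_y\to B$ is proper, and it is smooth outside finitely many lines $\{u=\mathrm{const}\}$ and $\{t=\mathrm{const}\}$. The moving divisors give non-constant maps
\[
\sigma:V'\to U,\qquad \tau_1,\dots,\tau_m:V'\to T
\]
on a Galois cover $V'$ of $V$, where the $\tau_j$ form a Galois orbit. For general $y\in V'$, the lines $\{u=\sigma(y)\}$ and $\{t=\tau_j(y)\}$ consist of critical values of $X_y\to B$. Here and below $X_y$ denotes the fiber over the image of $y$ in $V$. We take the coordinates $u,t$ to be rational functions, and so view $\sigma$ and the $\tau_j$ as functions.

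\emph{Step 2: the critical loci cross.} We claim that for general $y$, every $j$ and every $(\psi,\phi)\in\bC^2$, the form $\psi\,du+\phi\,dt$ vanishes at a point of $X_y$ over $(\sigma(y),\tau_j(y))$. By properness it is enough to treat very general $y$.

By generic smoothness, $dt$ vanishes at every critical point of $X_y\to B$ over a general point of the line $\{t=\tau_j(y)\}$. The same holds for $du$ and the line $\{u=\sigma(y)\}$. By Lemma \ref{lem:cross}, it suffices to show that over a general point of one of these two lines a whole connected component of the fiber is critical.

In case (a) these fibers are finite, so there is nothing to prove. In case (b), the smooth part of $X_y\to B$ is isotrivial along one of the two curves. The argument is symmetric, so say it is $T$. Let $u$ be general. The slice of $X_y$ over $\{u\}\times T$ is smooth. Its fiber over $\tau_j(y)$ lies in $X_{u,\tau_j(y)}$, which has ample cotangent bundle because $\tau_j$ is non-constant. So this fiber contains no rational curve, and Lemma \ref{lem:multiple} gives what we need.

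\emph{Step 3: the contradiction.} At a point $x$ given by Step 2, we have $\psi\,du+\phi\,dt=\pi^*\theta$ in $T_x^*X$ for some $\theta\in T^*_yV'$. Near a general triple $(y,\psi,\phi)$ we can choose $x$ holomorphically. Pulling back along $y\mapsto x$ gives $\theta=\psi\,d\sigma+\phi\,d\tau_j$. By properness and continuity, for general $y$ and all $(\psi,\phi)$ there is thus a point $x\in X_y$ over $(\sigma(y),\tau_j(y))$ at which
\begin{equation}\label{eq:cov}
\pi^*(\psi\,d\sigma+\phi\,d\tau_j)=\psi\,du+\phi\,dt .
\end{equation}

Since $f$ is smooth, the right side is non-zero for $(\psi,\phi)\ne0$. So $d\sigma$ and $d\tau_j$ are independent, and the closure $S$ of the image of $(z,\sigma,\tau_j):V'\to A\times B$ dominates $B$. The right side of \eqref{eq:cov} also vanishes on the fibers of $f$. Together with Fact \ref{fact}(3), this shows that $S$ is characteristic.

The bundle $E(\sigma,\tau_j)$ is generically \'etale over $\Lambda_S$, and on it $\psi=\partial_uc_S$. By Proposition \ref{prop:add}, $\psi$ is locally a function of $\sigma$ and $\omega$. That is, $\sigma$ is orthogonal to every $\tau_j$. This contradicts Proposition \ref{prop:orth}.
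\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cup}]
Use Remark \ref{rem:reduce}. All fibers over $U\times T$ have isomorphic cup forms. By Proposition \ref{prop:cup} there is a single Albanese factor, and $X$ is generically finite over it. So Theorem \ref{thm:main}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
Suppose that Conjecture \ref{conj:V} holds in fiber dimension at most $\delta$. We claim that a family $f$ as in Notation \ref{not:B} is isotrivial along $U$ or $T$ whenever one fiber $F$ has ample cotangent bundle and $n-k(F)\le\delta$.

Both conditions pass to the very general fiber, so take $F$ very general. We use induction on $n$. If $n\le\delta$ and $f$ is not isotrivial along $U$, apply the conjecture over an open subset of $U\times\{t\}$ for a general $t$. If $n>\delta$, then there is at least one Albanese factor $\cZ_1$. If $p_1$ is generically finite, apply Theorem \ref{thm:main}(a). Otherwise let $Y$ be a component of a very general fiber of $p_1$. It has ample cotangent bundle. It surjects onto $Z_2\times\dots\times Z_r$, which has finite stabilizer. Hence
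\[
k(Y)\ge k(F)-\dim Z_1,\qquad\text{and so}\qquad \dim Y-k(Y)\le\delta .
\]
By induction, Theorem \ref{thm:main}(b) applies. This proves the claim.

The invariant $k$ does not decrease under finite covers. So by Lemma \ref{lem:etale}, the claim remains true if the inequality is assumed only for a finite \'etale cover of $F$. In view of Remark \ref{rem:reduce}, part (1) is the case $\delta=1$, where the assumption is Arakelov's theorem. Part (2) is the case $\delta=n-1$, with $n$ the minimal dimension of a counterexample.
\end{proof}

\subsection{Lemmas}

\begin{lem}\label{lem:nomove}
Let $\cZ=\cZ_U\times T$ be a fiber product of Albanese factors, and let $p:X\to\cZ$ satisfy (a) or (b) of Theorem \ref{thm:main}. If no discriminant divisor moves with $t$, then $f$ is isotrivial along $T$.
\end{lem}

\begin{proof}
The critical values of $p$ do not dominate $\cZ_U$. So $p$ is smooth over $V\times T$ for a smooth dense open $V\subseteq\cZ_U$. We claim that this smooth family is isotrivial along $T$. In case (a) this is clear.

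In case (b), pass to finite \'etale covers of $V$ and $T$ over which the components of the family have connected fibers. If the claim fails, then (b), applied to general curves in $V$, shows that the family is isotrivial along $V$. So the Kodaira-Spencer map of $X_b\to Z_b$ vanishes at a general fiber $Y$. Then the trivial normal bundle of $Y$ is a direct summand of $T_{X_b}|_Y$, contradicting the ampleness of $\Omega_{X_b}$.

By Lemma \ref{lem:isom}, the manifolds $X_{u,t}$ are birational to each other for fixed general $u$. Being canonically polarized, they are isomorphic.
\end{proof}

\begin{lem}\label{lem:cross}
Let $Y\to U\times T$ be a proper surjection from a manifold, smooth outside finitely many horizontal and vertical lines. Assume that
\begin{enumerate}
\item over a general point of $\{t=t_1\}$, the form $dt$ vanishes along a connected component of the fiber, and
\item over a general point of $\{u=u_1\}$, the form $du$ vanishes at some point of the fiber.
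\end{enumerate}
Then for all $\psi,\phi\in\bC$, the form $\psi\,du+\phi\,dt$ vanishes at some point over $(u_1,t_1)$.
\end{lem}

\begin{proof}
Let $Y\to\widetilde B\to B$ be the Stein factorization. The normal surface $\widetilde B$ is \'etale over the complement of the lines, so it is dominated by a product of finite covers of $U$ and $T$. Hence every component of $\{t=t_1\}\subset\widetilde B$ meets every component of $\{u=u_1\}\subset\widetilde B$. Locally $\widetilde B$ is dominated by a Kummer cover of a bidisc, so the curve $\{t=t_1\}$ is locally irreducible.

By (1), there is a component $\ell$ of $\{t=t_1\}$ such that $dt$ vanishes along every divisor of $Y$ dominating $\ell$. By (2), there is a component $\ell'$ of $\{u=u_1\}$ such that $du$ has a zero over each point of $\ell'$. Take $\tilde b\in\ell\cap\ell'$, and let $Y_{\tilde b}$ be its fiber, which is connected.

Suppose first that $Y_{\tilde b}$ contains no divisor of $Y$. Then every component of the divisor $\{t=t_1\}\subset Y$ that meets $Y_{\tilde b}$ dominates $\ell$. So $dt$ vanishes along all of $Y_{\tilde b}$, and $du$ and $dt$ have a common zero there.

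Suppose now that $Y_{\tilde b}$ contains a prime divisor $E$. Put $w=\psi(u-u_1)+\phi(t-t_1)$. If $dw$ had no zero on $Y_{\tilde b}$, then $\{w=0\}$ would be smooth near $Y_{\tilde b}$, with $E$ as a connected component. As $Y_{\tilde b}$ is connected, $\{w=0\}$ would equal $E$ near $Y_{\tilde b}$. Then $w$ would have an isolated zero on the surface $\widetilde B$, which is impossible.
\end{proof}

\begin{lem}\label{lem:multiple}
Let $Y\to T$ be a projective surjection from a manifold. Assume that over a punctured neighborhood of $t_1$ it is smooth and isotrivial, and that the components of its fibers there are canonically polarized of positive dimension. If a connected component $Y_0$ of the fiber over $t_1$ contains no rational curve, then $dt$ vanishes either along all of $Y_0$ or nowhere on it.
\end{lem}

\begin{proof}
Let $Y'$ be the component containing $Y_0$ of the preimage of a small disc around $t_1$. Away from $Y_0$ it is a quotient $(F\times\mathbb D^*)/G$. Here $F$ is canonically polarized, $\mathbb D$ is a disc with coordinate $s$, we have $t-t_1=s^e$, and the cyclic group $G$ acts faithfully on both $F$ and $\mathbb D$.

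The quotient map is meromorphic along $s=0$, since the trivialization exists algebraically over a finite cover of $T$. As $Y_0$ has no rational curves, it extends to a holomorphic map $F\times\mathbb D\to Y'$. The pullback of a relatively ample line bundle has the same Chern class on all $F\times\{s\}$, so this map is finite. Hence $Y'=(F\times\mathbb D)/G$. The action is free in codimension one and $Y'$ is smooth, so the quotient map is \'etale by purity. Therefore $dt$ vanishes along $Y_0$ if $e>1$, and nowhere on it if $e=1$.
\end{proof}

\begin{lem}\label{lem:etale}
In the situation of Notation \ref{not:B}, let $F'$ be a connected finite \'etale cover of a fiber $F$. After shrinking $U$ and $T$ and making a base change, there is a finite \'etale cover $X'\to X$ with connected fibers over $B$, one of which covers $F'$. If $X'$ is isotrivial along $U$ or $T$, then so is $X$.
\end{lem}

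\begin{proof}
Take $U$ and $T$ affine. Choose a characteristic subgroup $N\subseteq\pi_1(F)$ of finite index contained in $\pi_1(F')$. Then $\pi_1(X)/N$ is an extension of $\pi_1(U)\times\pi_1(T)$ by the finite group $G=\pi_1(F)/N$. The two factors are free, so each lifts. After passing to subgroups of finite index, both lifts centralize $G$. Their commutator is then a bimultiplicative pairing with values in the center of $G$, and it vanishes on smaller subgroups of finite index. So the extension splits after a base change, which gives $X'$. The fibers of $X$ are quotients of those of $X'$ by subgroups of their finite automorphism groups, which gives the last statement.
\end{proof}

\section{Stable rigidity and the iterated Kodaira-Spencer map}\label{sec:stable}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $X'\to U'$ be a non-rigid finite cover of a pullback of $X\to U$. It is non-isotrivial, since a fixed variety dominates only finitely many varieties of general type up to birational equivalence \cite[Corollary 1.4]{HM}. By Lemma \ref{lem:isom}, it is the restriction to some $t_0$ of a family over $U'\times T$ that is isotrivial along neither curve.

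A very general $X'_u$ surjects onto $Z_u$, so $k(X'_u)=n$. Hence the family over $U'\times T$ is generically finite over the product of its Albanese factors $\cZ_1,\dots,\cZ_r$, and its Albanese scheme is isogenous to $\prod\cA_i$. By Theorem \ref{thm:main}(a), $r\ge2$.

One of the factors is constant along $U'$. Otherwise all of them are constant along $T$ by Proposition \ref{prop:factor}. Lemma \ref{lem:nomove} then gives a discriminant divisor moving with $t$, contradicting Proposition \ref{prop:div}(1).

Restrict to $t_0$, and choose an isogeny from $\prod\cA_i$ back to the Albanese scheme such that the composite is multiplication by an integer $N$. The Albanese image of $X'_u$ is then, up to translation, the image of a product of components of the varieties $[N]^{-1}Z_{i,(u,t_0)}$. One of these components is independent of $u$. Mapping to $A_u$ gives the required decomposition of $Z_u$.

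In such a decomposition, $Y'_u$ generates a non-zero quotient of a fixed abelian variety, so $\cA$ has an isotrivial factor after a finite base change. If $Z_u$ is smooth, translating a curve of $Y'_u$ along $Y''_u$ gives a non-zero section of $T_{Z_u}$ over a projective curve, so $\Omega_{Z_u}$ is not ample. This proves the last statement.
\end{proof}

For a family of surfaces over a curve, the iterated Kodaira-Spencer map is given at a point by $\xi\wedge\xi\in H^2(F,\wedge^2T_F)=H^0(F,\omega_F^{2})^*$, where $\xi\in H^1(F,T_F)$ is the Kodaira-Spencer class.

\begin{proof}[Proof of Corollary \ref{cor:iks}]
Take a non-hyperelliptic curve of genus at least three with simple Jacobian, and present it as a simply branched cover of $\mathbb P^1$. Moving one branch point and fixing the others gives a family of non-hyperelliptic curves $C_u$ over a curve $U$. At a general $u$, its Kodaira-Spencer class $\xi_C$ is Serre dual to a non-zero multiple of the evaluation of $H^0(\omega_{C_u}^2)$ at the moving ramification point $x$. So the family is non-isotrivial. Its very general Jacobian is simple, so by the Torelli theorem the Jacobian scheme has no isotrivial factor.

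Let $X_u=\operatorname{Sym}^2C_u$. It embeds in the Jacobian as a surface of general type, so it is canonically polarized. The family $X\to U$ is non-isotrivial, as its Albanese varieties vary. It is stably rigid by Theorem \ref{thm:stable}.

Let $\xi$ be its Kodaira-Spencer class, and let $\rho:C_u\times C_u\to X_u$ be the quotient map. Then $\rho^*\xi$ is the image under $d\rho$ of $\mathrm{pr}_1^*\xi_C+\mathrm{pr}_2^*\xi_C$. So for $s\in H^0(\omega_{X_u}^2)$, the pairing $\la\xi\wedge\xi,s\ra$ is a multiple of the value at $(x,x)$ of the bicanonical form $\rho^*s$. This value is zero, because $\rho$ ramifies along the diagonal. Hence $\xi\wedge\xi=0$.
\end{proof}

\end{document}
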